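# A short proof of the Katsoulis–Kribs isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis and Kribs proved that a countable directed graph is determined by its tensor algebra, as a Banach algebra, and by its free semigroupoid algebra, as a dual algebra. We prove both statements by one elementary argument. An average over the circle matches the vertices. The edges, including loops, are then counted by solving $n$ homogeneous linear equations in $n+1$ unknowns. We also show that continuity of the isomorphism cannot be dropped in general.

## 1. The theorem

Let $G$ be a countable directed graph with source and range maps $s,r$. Loops, sinks, sources and infinite multiplicities are allowed. Vertices count as paths of length $0$, and the concatenation $uv$ of two paths is defined when $s(u)=r(v)$.

Take the Hilbert space with orthonormal basis $(\xi_w)$ indexed by the finite paths. Put $L_u\xi_v=\xi_{uv}$ if $uv$ is defined, and $L_u\xi_v=0$ otherwise. For a vertex $x$, write $P_x=L_x$. A *polynomial* is a finite linear combination of the $L_w$.

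The *tensor algebra* $\mathcal T_+(G)$ is the norm closure of the polynomials. The *free semigroupoid algebra* $\mathfrak L_G$ is their weak operator closure. These are the models used in [KK]. The first agrees with the universal definition by [FR, Corollary 2.2].

**Theorem 1** ([KK, Theorems 2.11 and 3.9]). *For countable directed graphs $G$ and $G'$, the following are equivalent.*

- (a) *$G$ and $G'$ are isomorphic.*
- (b) *$\mathcal T_+(G)$ and $\mathcal T_+(G')$ are isomorphic as Banach algebras, not necessarily isometrically.*
- (c) *There is a weak\*-bicontinuous algebra isomorphism $\mathfrak L_G\to\mathfrak L_{G'}$.*

### Previous proofs

Popescu [P] treated tensor algebras of graphs with one vertex. Kribs and Power [KP] treated unitary equivalence. Solel [S], independently of [KK], treated isometric isomorphisms, counting edges by the topological dimension of balls of representations.

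Later approaches cover compact topological graphs, and hence finite graphs [DR]; finite multiplicity-free graphs [D]; and completely isometric isomorphisms, when the isomorphism is graded or the graphs are row-finite [DEG]. The original proof is the only one I know at the full strength of Theorem 1. It is also the route described in the survey [K]. It has four parts.

1. The components of the character space are shown to be balls, one for each vertex.
2. Loops are counted by the topological dimensions of these balls.
3. For each pair of distinct vertices, the algebra is divided by the common kernel of a family of nest representations. Edges are counted by the least number of generators of the Jacobson radical of this quotient.
4. For $\mathfrak L_G$ these steps are redone, using results of Davidson and Pitts on free semigroup algebras and a notion of sequential weak\* generation.

### What is new

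The new contribution is the proof. Part 1 is replaced by the observation that every continuous character agrees *on idempotents* with evaluation at a vertex. Parts 2 and 3 are replaced by a single linear argument. Part 4 reduces to two standard facts, which we also prove.

In particular, we never determine the character space. We use no invariance of dimension, complete contractivity, dilation theory, quotient algebras or radicals, and no result from [KK].

Several ingredients are old. The functional $d$ below is the corner of a triangular $2\times2$ representation, and such representations are central to [KK] and [S]. Counting arrows by extensions between simple modules is classical for finite-dimensional algebras [ASS, Chapter III]. Point derivations on the present algebras were studied in [P] and [Du]. Averaging over the gauge action is standard.

## 2. The proof

A graph isomorphism gives a bijection of the bases $(\xi_w)$, and so a unitary equivalence of the algebras. Thus (a) implies (b) and (c). We prove the two converses together.

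### Notation

Let $A_G$ be either $\mathcal T_+(G)$ with the norm topology or $\mathfrak L_G$ with the weak\* topology. The words *continuous* and *dense* refer to this topology. Multiplication is separately continuous in both cases.

For $z$ in the unit circle $\mathbb T$, let $U_z\xi_w=z^{|w|}\xi_w$ and $\gamma_z(a)=U_zaU_z^*$. Then $\gamma_z(L_w)=z^{|w|}L_w$, so $\gamma_z$ is an automorphism of $A_G$. We use two facts.

- **(F1)** The polynomials are dense in $A_G$.
- **(F2)** If $\varphi$ is a continuous linear functional on $A_G$, then $z\mapsto\varphi(\gamma_z(a))$ is continuous for each $a$, and its mean over $\mathbb T$ depends continuously on $a$.

For $\mathcal T_+(G)$, (F1) is the definition, and (F2) follows by polynomial approximation because each $\gamma_z$ is isometric. For $\mathfrak L_G$, both are checked in Section 3.

The continuous functional
$$\varepsilon_w(a)=\langle a\xi_{s(w)},\xi_w\rangle$$
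reads off the coefficient of $L_w$ in a polynomial. For a vertex $x$ and an edge $e$,
$$
\varepsilon_x(ab)=\varepsilon_x(a)\varepsilon_x(b),\qquad
\varepsilon_e(ab)=\varepsilon_{r(e)}(a)\varepsilon_e(b)+\varepsilon_e(a)\varepsilon_{s(e)}(b). \tag{1}
$$
These identities hold for polynomials, because the only factorizations are $x=xx$ and $e=r(e)e=es(e)$. They extend to $A_G$ by (F1), one variable at a time. In particular, $\varepsilon_x$ is a *character*, that is, a nonzero multiplicative linear functional.

### Step 1: matching the vertices

**Lemma 2.** *For each continuous character $\chi$ of $A_G$ there is exactly one vertex $x$ such that $\chi(q)=\varepsilon_x(q)$ for all idempotents $q\in A_G$.*

*Proof.* By (F1), $\chi$ is nonzero on some $L_w=L_wP_{s(w)}$. So $\chi(P_x)=1$ for some vertex $x$, and by orthogonality $\chi(P_v)=0$ for $v\ne x$. Hence, with $dz$ denoting normalized Haar measure,
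$$\int_{\mathbb T}\chi(\gamma_z(a))\,dz=\varepsilon_x(a)$$
holds for every $a=L_w$. By (F1) and (F2) it holds for all $a\in A_G$.

If $a$ is idempotent, the integrand is continuous and takes values in $\{0,1\}$. It is therefore constant, equal to its value $\chi(a)$ at $z=1$. Thus $\chi(a)=\varepsilon_x(a)$. Uniqueness follows by taking $q=P_x$. ∎

Now let $\tau:A_G\to A_{G'}$ be a bicontinuous isomorphism. Say that vertices $x$ of $G$ and $x'$ of $G'$ *match* if
$$\varepsilon_{x'}(\tau(q))=\varepsilon_x(q)\quad\text{for all idempotents }q\in A_G.$$
The map $\tau$ is a bijection on idempotents. So Lemma 2, applied to $\varepsilon_{x'}\circ\tau$ and to $\varepsilon_x\circ\tau^{-1}$, says that each vertex of either graph has exactly one match. This gives a bijection $x\mapsto x'$ of the vertex sets.

### Step 2: counting the edges

Fix vertices $x,y$ of $G$, possibly equal. The characters $\chi=\varepsilon_{y'}\circ\tau$ and $\psi=\varepsilon_{x'}\circ\tau$ satisfy $\chi(P_y)=\psi(P_x)=1$.

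Suppose that $G$ has exactly $n<\infty$ edges from $x$ to $y$, while $G'$ has $n+1$ distinct edges $f_0,\dots,f_n$ from $x'$ to $y'$. Choose scalars $c_0,\dots,c_n$, not all zero, such that the continuous functional
$$d=\sum_{i=0}^n c_i\,\varepsilon_{f_i}\circ\tau$$
vanishes on $L_e$ for each of the $n$ edges $e$ from $x$ to $y$. By (1),
$$d(ab)=\chi(a)d(b)+d(a)\psi(b). \tag{2}$$

We show by induction on length that $d(L_w)=0$ for every path $w$ from $x$ to $y$.

- If $|w|=0$, then $w=x=y$, and (2) gives $d(P_x)=2d(P_x)$, so $d(P_x)=0$.
- If $|w|=1$, this is the choice of the $c_i$.
- Otherwise write $w=uv$ with $u$ and $v$ shorter, so that
$$d(L_w)=\chi(L_u)d(L_v)+d(L_u)\psi(L_v).$$
If $\chi(L_u)=\chi(L_uP_y)$ is nonzero, then $s(u)=y$. Hence $v$ runs from $x$ to $y$, and $d(L_v)=0$. Likewise, if $\psi(L_v)=\psi(P_xL_v)$ is nonzero, then $u$ runs from $x$ to $y$, and $d(L_u)=0$. So both terms vanish.

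By (F1), $d(P_yaP_x)=0$ for all $a\in A_G$. Take $a=\tau^{-1}(L_{f_i})$. Then $\chi(a)=\psi(a)=0$, so two applications of (2) give
$$0=d(P_yaP_x)=d(aP_x)=d(a)=c_i.$$
This holds for every $i$, a contradiction.

Thus $G'$ has at most as many edges from $x'$ to $y'$ as $G$ has from $x$ to $y$. If the latter number is infinite, this holds by countability. The same argument for $\tau^{-1}$ gives the reverse inequality. So $x\mapsto x'$ preserves all edge multiplicities, and $G\cong G'$. ∎

## 3. The two standard facts for $\mathfrak L_G$

This section is needed only for statement (c).

**(F2).** A weak\*-continuous functional has the form $\varphi(a)=\operatorname{tr}(Ta)$ with $T$ of trace class. Then $\varphi(\gamma_z(a))=\operatorname{tr}(U_z^*TU_z\,a)$. The map $z\mapsto U_z^*TU_z$ is continuous in trace norm: this is clear for $T$ of finite rank, and follows in general by approximation. So $\varphi(\gamma_z(a))$ is continuous in $z$. Its mean is $\operatorname{tr}(T_0a)$, where $T_0=\int U_z^*TU_z\,dz$ is of trace class.

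**(F1).** This is the usual Fejér argument; compare [KP, Section 4]. For $a\in\mathfrak L_G$,
$$
\langle a\xi_v,\xi_u\rangle=
\begin{cases}\varepsilon_w(a)&\text{if }u=wv,\\ 0&\text{if }u\text{ is not of this form,}\end{cases} \tag{3}
$$
since this holds for polynomials and passes to weak operator limits. Fix a vertex $x$. Comparing matrix entries by (3), the $k$-th Fourier coefficient of the weak\*-continuous function $z\mapsto\gamma_z(aP_x)$ is
$$\sum_{|w|=k,\ s(w)=x}\varepsilon_w(a)L_w.$$
This series converges in norm, because these $L_w$ are partial isometries with orthogonal ranges and $\sum|\varepsilon_w(a)|^2\le\|a\xi_x\|^2$. By Fejér's theorem at $z=1$, the operator $aP_x$ lies in the weak\* closure of the polynomials. So does $a$, which is the weak\* sum $\sum_x aP_x$. ∎

The proof of Theorem 1 is now complete. A similarity is weak\*-bicontinuous, so it follows, as in [KK], that similar free semigroupoid algebras are unitarily equivalent.

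## 4. Complements on algebraic isomorphisms

Nothing in this section is needed for Theorem 1.

Katsoulis and Kribs showed that an algebraic isomorphism $\mathfrak L_G\cong\mathfrak L_{G'}$ suffices when the graphs are locally finite and have no sinks. They did so by proving that such an isomorphism is weak\*-continuous. Section 2 needs much less: it uses only the continuity of $\varepsilon_w\circ\tau$ and $\varepsilon_w\circ\tau^{-1}$ for $|w|\le1$. This gives a shorter proof that also allows sinks.

**Proposition 3.** *Suppose that every vertex of $G$ and of $G'$ receives finitely many edges. If $\mathcal T_+(G)\cong\mathcal T_+(G')$ or $\mathfrak L_G\cong\mathfrak L_{G'}$ as algebras, then $G\cong G'$.*

*Proof.* Let $\tau:A\to B$ be the isomorphism, and fix a vertex $y$ of $G'$. Let $w_1,\dots,w_m$ be the paths of length $2$ with range $y$, and put
$$p(b)=\sum_{r(w)=y,\ |w|\le1}\varepsilon_w(b)L_w,\qquad b_j=L_{w_j}^*\bigl(b-p(b)\bigr).$$
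Then $b_j\in B$ and $P_yb=p(b)+\sum_jL_{w_j}b_j$. Both assertions hold for $b=L_w$, and hence for all $b\in B$ by (F1). Therefore
$$\ker p=(1-P_y)B+\sum_jL_{w_j}B.$$
So the finite-codimensional space $N=\tau^{-1}(\ker p)$ is the range of the bounded operator
$$A^{m+1}\to A,\qquad (a_0,\dots,a_m)\mapsto a_0-\tau^{-1}(P_y)a_0+\sum_j\tau^{-1}(L_{w_j})a_j.$$
By the open mapping theorem, a finite-codimensional range is norm closed. In the weak\* case this operator is weak\*-continuous, so the closed range theorem shows that $N$ is weak\* closed.

Hence every linear functional vanishing on $N$ is continuous. This includes $\varepsilon_w\circ\tau$ whenever $r(w)=y$ and $|w|\le1$. The same reasoning applies to every $y$ and to $\tau^{-1}$, so Section 2 gives $G\cong G'$. ∎

For completeness we include the other automatic continuity result of [KK]. The argument is theirs.

**Proposition 4** ([KK, Corollary 2.15]). *If $G'$ has no sinks, or has no sources, then every algebra isomorphism $\tau:\mathcal T_+(G)\to\mathcal T_+(G')$ is bicontinuous. Hence the existence of one implies $G\cong G'$.*

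*Proof.* Let $S$ be the set of limits $\lim\tau(a_k)$ with $a_k\to0$. It is a closed ideal, and by the closed graph and open mapping theorems it suffices to show that $S=0$. The stability lemma [JS] says that if $\tau T_n=R_n\tau$ for bounded operators $T_n,R_n$, then the spaces $\overline{R_1\cdots R_nS}$ are eventually constant. It applies when each $R_n$ is multiplication by an element of the unitization.

Suppose there are no sinks, and let $X=\{x:P_xS\ne0\}$. If $X$ contained distinct vertices $x_1,x_2,\dots$, left multiplications by $1-P_{x_n}$ would contradict the lemma. So $X$ is finite.

By (3), an element is determined by its coefficients, and left multiplication by $L_u$ moves the coefficient at $w$ to $uw$. Thus $s(e)\in X$ implies $r(e)\in X$. If $S\neq0$, there is consequently a cycle $u$ of positive length based in $X$. Each space $\overline{L_u^nS}$ is nonzero, and its elements have zero coefficients at all paths of length less than $n$. These spaces cannot be eventually constant, a contradiction.

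If there are no sources, multiply on the right instead. ∎

Whether algebraic isomorphism suffices for all countable graphs is left open in [KK]. It does not.

**Example 5.** For $n=0,1$, let $G_n$ have three vertices $x,v,y$, infinitely many edges from $x$ to $v$, infinitely many from $v$ to $y$, and $n$ edges from $x$ to $y$. Splitting into corners gives
$$\mathcal T_+(G_n)=\mathbb C^3\oplus X\oplus Y\oplus Z_n.$$
Here $X\cong\ell^2$, $Y\cong\ell^2$ and $Z_n\cong\ell^2(\mathbb N^2)\oplus\mathbb C^n$ are the closed spans of the $L_w$ for paths from $x$ to $v$, from $v$ to $y$, and from $x$ to $y$, respectively. Apart from the action of the vertex projections, the only nonzero product is
$$Y\times X\to Z_n,\qquad(\eta,\xi)\mapsto\eta\otimes\xi.$$

These products span the space $W\subset\ell^2(\mathbb N^2)$ of finite-rank matrices, which has infinite codimension. So $Z_0/W$ and $Z_1/W$ have the same Hamel dimension, and there is a linear bijection $Z_0\to Z_1$ fixing $W$ pointwise. Extended by the identity on the other summands, it is an algebra isomorphism $\mathcal T_+(G_0)\to\mathcal T_+(G_1)$. Yet $G_0\not\cong G_1$.

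Thus continuity cannot be dropped from Theorem 1(b). The example also shows that [KK, Corollary 2.16], on algebraic isomorphisms for graphs without loop edges, needs an additional hypothesis such as that of Proposition 3.

## References

Result numbers for [KK] and [KP] refer to the arXiv versions.

- [ASS] I. Assem, D. Simson and A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Vol. 1, Cambridge University Press, 2006.
- [D] A. Dor-On, *Isomorphisms of tensor algebras arising from weighted partial systems*, arXiv:1507.08400.
- [DEG] A. Dor-On, S. Eilers and S. Geffen, *Classification of irreversible and reversible Pimsner operator algebras*, arXiv:1907.01366.
- [DR] K. R. Davidson and J. Roydor, *Isomorphisms of tensor algebras of topological graphs*, arXiv:1004.0623.
- [Du] B. L. Duncan, *Finite dimensional point derivations for graph algebras*, arXiv:math/0608548.
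- [FR] N. J. Fowler and I. Raeburn, *The Toeplitz algebra of a Hilbert bimodule*, Indiana Univ. Math. J. 48 (1999), 155–181.
- [JS] N. P. Jewell and A. M. Sinclair, *Epimorphisms and derivations on $L^1(0,1)$ are continuous*, Bull. London Math. Soc. 8 (1976), 135–139.
- [K] E. G. Katsoulis, *Non-selfadjoint operator algebras: dynamics, classification and C\*-envelopes*, arXiv:1602.02731.
- [KK] E. Katsoulis and D. W. Kribs, *Isomorphisms of algebras associated with directed graphs*, Math. Ann. 330 (2004), 709–728; arXiv:math/0309363.
- [KP] D. W. Kribs and S. C. Power, *Free semigroupoid algebras*, arXiv:math/0309394.
- [P] G. Popescu, *Non-commutative disc algebras and their representations*, Proc. Amer. Math. Soc. 124 (1996), 2137–2148.
- [S] B. Solel, *You can see the arrows in a quiver operator algebra*, J. Aust. Math. Soc. 77 (2004), 111–122; arXiv:math/0309420.
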